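\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}
\def\bC{{\mathbb C}}\def\bF{{\mathbb F}}\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}\def\bR{{\mathbb R}}
\def\cH{{\mathcal H}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\rH{\mathrm{H}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}\def\Aut{\mathrm{Aut}}\def\Hom{\mathrm{Hom}}
\def\cd{\mathrm{cd}}

\title{Fields of Moduli of Smooth Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective variety need not have a model over its field of moduli. We determine the types of smooth complete intersections of codimension at least two for which such a model always exists. The base field is any field of characteristic $0$ and $2$-cohomological dimension at least $2$, for instance $\bQ$ or $\bR$. In dimension at least two, the only such types are the even-dimensional intersections of two quadrics. For curves there are infinitely many in every codimension, and the answer depends on how many of the degrees are divisible by each prime. For example, over $\bQ$, all curves of type $(d_1,d_2)\neq(2,2)$ in $\bP^3$ descend if and only if $d_1$ and $d_2$ are odd, distinct, and not both divisible by $3$.
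\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $0$, an algebraic closure $K$, and a closed subvariety $X\subset\bP^{n-1}_K$. The elements $\sigma\in\Gal(K/k)$ such that $X^\sigma$ is projectively equivalent to $X$ form an open subgroup. Its fixed field $k_X$ is the \emph{field of moduli} of $X$. We say that $X$ is \emph{defined over} an intermediate field $k'$ if the pair $(\bP^{n-1}_K,X)$ comes from a subvariety of a Brauer--Severi variety over $k'$. Any such $k'$ contains $k_X$.

These notions go back to Weil and Matsusaka \cite{Wei56,Mat58}. The examples of Earle and Shimura \cite{Ear71,Shi72} show that a variety may fail to be defined over its field of moduli. On the other hand, in some classical families every member is, the plane cubics being the oldest example.

\begin{prob}\label{problem}
For which $n$ and $d_1,\dots,d_c$ is every smooth complete intersection of degrees $d_1,\dots,d_c$ in $\bP^{n-1}_K$ defined over its field of moduli?
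\end{prob}

Most earlier work concerns plane curves. There are counterexamples in even degree \cite{Hug05,AQ12}, while Bresciani \cite{Bre23} used the classification of finite subgroups of $\PGL_3$ to prove descent in all degrees prime to $6$. In higher codimension we know only of results on special families. Hidalgo \cite{Hid09} and Reyes-Carocca \cite{RC12} studied real descent for generalized Fermat curves, and Yang \cite{Yan26} proved descent for smooth intersections of two quadrics in $\bP^4$. The general criteria of \cite{DE99,BV24,BVY26} need information on the automorphism group or on the quotient by it, and both vary within a given multidegree.

We solve Problem~\ref{problem} in every codimension $c\geq2$. A \emph{type} consists of $n$ and degrees $2\leq d_1\leq\dots\leq d_c$, with $2\leq c\leq n-2$. Its dimension is $n-1-c$. For an integer $d$ and a prime $p$, put
\[
m_d=\#\{i: d_i=d\},\qquad r_p=\#\{i: p\mid d_i\}.
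\]
For a type of dimension one, call $p$ \emph{bad} if one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $r_p\geq p$;
\item $r_p=p-2$, and $p\mid m_d$ for every $d$ prime to $p$;
\item $r_p=p-1$, and there is an admissible balanced weighting modulo $p$.
\end{enumerate}
Only primes $p\leq n$ can be bad. The existence of the weighting in (iii) is a finite combinatorial condition on the degrees, given in Definition~\ref{def:weighting}. It always holds for $p=2$. Proposition~\ref{prop:distinct} puts it in closed form when the degrees prime to $p$ are distinct.

Write $\cd_p(k)$ for the $p$-cohomological dimension of $\Gal(K/k)$. For number fields and $\ell$-adic fields it is at least $2$ for all $p$. For $\bR$ it is at least $2$ exactly when $p=2$.

\begin{mainthm}\label{thm:main}
Let $k$ be a field of characteristic $0$ with $\cd_2(k)\geq2$, and fix a type.
\begin{enumerate}[label={\rm(\arabic*)}]
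\item In dimension at least two, all smooth complete intersections of this type over $K$ are defined over their fields of moduli if and only if the degrees are $(2,2)$ and the dimension is even.
\item In dimension one, this holds if and only if the degrees are $(2,2)$, or $\cd_p(k)\leq1$ for every bad prime $p$.
\end{enumerate}
In the affirmative cases, each $X$ is projectively equivalent to a variety given by equations over $k_X$, and the assumption $\cd_2(k)\geq 2$ is not used.
\end{mainthm}

If $X$ is neither a curve nor a K3 surface, then $\cO_X(1)$ is determined by $X$, so the theorem is also a statement about abstract varieties. For curves and K3 surfaces it concerns the polarized variety. Let $\cM$ be the moduli stack of smooth complete intersections of a given type, and $M$ its coarse space \cite{Ben13}. The case $k=\bQ$ lists the types for which $\cM(k')\to M(k')$ is onto for all fields $k'$ of characteristic $0$.

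\begin{maincor}\label{cor:main}
Fix a type of dimension one other than $(2,2)$. In each of the following settings, the stated condition is necessary and sufficient for all smooth curves of this type to be defined over their fields of moduli.
\begin{enumerate}[label={\rm(\arabic*)}]
\item In $\bP^3$, with $k$ a number field: $d_1,d_2$ are odd, distinct, and not both divisible by $3$.
\item In $\bP^4$, with $k$ a number field: $d_1,d_2,d_3$ are odd and not all divisible by $5$, and their residues modulo $3$ are, up to order, neither $(0,0,0)$ nor $(0,0,1)$.
\item In any $\bP^{n-1}$, with $k=\bR$: all the degrees are odd, and some $m_d$ is odd.
\end{enumerate}
\end{maincor}

Section~\ref{sec:quadrics} treats intersections of two quadrics. Section~\ref{sec:semilinear} shows that a failure of descent at a prime $p$ has one of two causes: a Brauer class on the ambient space, or an automorphism of order $p$ whose nontrivial eigenvalues all have multiplicity divisible by $p$. For diagonalizable automorphism groups, Bresciani, Vistoli and Yang \cite{BVY26} prove descent by taking determinants of eigenbundles on the residual gerbe. We combine their idea with the Frattini argument, as used in nonabelian cohomology by Springer \cite{Spr66}, and so need no knowledge of the automorphism group. Section~\ref{sec:curves} rules out both causes for a curve when $p$ is not bad.

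The counterexamples occupy the last three sections. Following a strategy of Bresciani \cite{Bre23,Bre24}, we twist a family with a symmetry of order $p$ by a torsor which does not lift. The main task is to show that extra automorphisms of the general member do not remove the obstruction.

\section{Intersections of two quadrics}\label{sec:quadrics}

A smooth intersection of two quadrics $X\subset\bP^{n-1}_K$ can be written as
\[
\textstyle\sum x_j^2=\sum\alpha_jx_j^2=0
\]
with distinct $\alpha_j$. Its pencil has $n$ singular members, each with a single singular point. They form a divisor $D_X\subset\bP^1_K$, and $X$ and $D_X$ determine each other up to projective equivalence \cite{Rei72}. In particular they have the same field of moduli.

\begin{prop}\label{prop:quadrics}
If $n$ is odd or $n=4$, every such $X$ is projectively equivalent to a variety with equations over $k_X$. If $n\geq6$ is even and $\cd_2(k)\geq2$, some such $X$ is not defined over $k_X$.
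\end{prop}

\begin{proof}
For $n=4$, the projective class of $X$ is determined by its $j$-invariant. Take an elliptic curve over $k(j)$ with this invariant, embedded by four times the origin.

For odd $n$ we argue as Yang does for $n=5$ in \cite[Section~4]{Yan26}. By Marinatto \cite{Mar13}, a subset of $\bP^1(K)$ of odd cardinality is projectively equivalent to a divisor on the projective line over its field of moduli. So we may take $D_X$ to be the zero set of a separable polynomial $f\in k_X[t]$. The quadratic forms $\operatorname{Tr}(x^2)$ and $\operatorname{Tr}(tx^2)$ on $k_X[t]/(f)$ then define a model of $X$.

Let $n\geq6$ be even. After a finite extension of $k$ there is a plane conic $B$ without rational points; see the first paragraph of the proof of Proposition~\ref{prop:obstruction}. Let $D\subset B$ be cut out by $n/2$ general $k$-lines, so that $(B,D)_K$ has no nontrivial automorphism. The variety $X$ with discriminant $D_K$ has field of moduli $k$.

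Suppose that $X$ has a model in a Brauer--Severi variety of class $\alpha$. The pencil of quadrics through the model is a conic of class $\pm2\alpha$. With its discriminant it is a $k$-form of $(B,D)$, so it is isomorphic to $B$. But $D$ has a point over a quadratic extension, and the vertex of the corresponding quadric is a point of the Brauer--Severi variety over that extension. Hence $2\alpha=0$ and $B$ is split, a contradiction.
\end{proof}

\section{Semilinear automorphisms and weightings}\label{sec:semilinear}

Let $S=K[x_1,\dots,x_n]$ and $V=S_1$. Let $X$ be a smooth complete intersection with homogeneous ideal $I$. The space $W_d=I_d/S_1I_{d-1}$ has dimension $m_d$. Put
\[
\nu=\gcd\bigl(n,\ d_1m_{d_1},\dots,d_cm_{d_c}\bigr).
\]
We write $\Aut(X)\subset\PGL(V)$ for the group of projective automorphisms. By Benoist \cite[Th\'eor\`eme~1.7]{Ben13}, $\PGL(V)$ acts properly on the space of smooth complete intersections of given degrees and positive dimension, except for quadric hypersurfaces. In particular $\Aut(X)$ is finite.

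Suppose that $k=k_X$, and let $\Gamma=\Gal(K/k)$. Let $\widetilde E$ be the group of semilinear automorphisms of $V$, over elements of $\Gamma$, which preserve $I$. Put $E=\widetilde E/K^\times$. We get an extension of profinite groups
\begin{equation}\label{eq:extension}
1\to\Aut(X)\to E\to\Gamma\to1.
\end{equation}
By Galois descent, $X$ is defined over $k$ if and only if \eqref{eq:extension} splits continuously.

\subsection{Weightings}
Fix a prime $p$ and a primitive $p$-th root of unity $\zeta$. A \emph{weighting modulo $p$} consists of weights $a_1,\dots,a_n\in\bF_p$ of the variables, not all equal, and weights $w_1,\dots,w_c\in\bF_p$ of the equations. We use the following notation.
\begin{itemize}
\item $g\in\GL(V)$ is the map $x_j\mapsto\zeta^{a_j}x_j$, and $G\subset\PGL(V)$ is the group it generates.
\item $S_d^w$ is the $\zeta^w$-eigenspace of $g$ in $S_d$. We put $V_\chi=S_1^\chi$ and $v_\chi=\dim V_\chi$.
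\item For $\Sigma\subset\bF_p$, we put $v(\Sigma)=\sum_{\chi\in\Sigma}v_\chi$, and $d\Sigma=\Sigma+\dots+\Sigma$ with $d$ summands. The linear space $\bP_\Sigma\subset\bP^{n-1}$ is defined by the vanishing of the variables with weight outside $\Sigma$.
\end{itemize}
A \emph{member} of the weighting is a scheme $\{F_1=\dots=F_c=0\}$ with $F_i\in S_{d_i}^{w_i}$. For $J\subset\{1,\dots,c\}$, set
\[
N(\Sigma)=\{i: w_i\in d_i\Sigma\},\qquad
\Sigma_J=\bigcup_{i\in J}\bigl(w_i-(d_i-1)\Sigma\bigr).
\]

\begin{defi}\label{def:weighting}
A weighting is \emph{balanced} if, for all $\chi\neq0$ and all $d$, the numbers $v_\chi$ and $\#\{i:d_i=d,\ w_i=\chi\}$ are divisible by $p$. It is \emph{admissible} if
\begin{equation}\label{eq:admissible}
v(\Sigma_J)-|J|\ \geq\ v(\Sigma)-|N(\Sigma)|-1
\end{equation}
for every nonempty $\Sigma\subset\{a_1,\dots,a_n\}$ with $v(\Sigma)>|N(\Sigma)|$, and every nonempty $J$ disjoint from $N(\Sigma)$.
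\end{defi}

The next lemma is an analogue of the quasi-smoothness criteria of \cite{IF00,PST17}.

\begin{lemm}\label{lem:smooth}
A weighting is admissible if and only if some member, or equivalently the general member, is a smooth complete intersection of codimension $c$.
\end{lemm}

\begin{proof}
Fix $\Sigma$ and put $\delta=v(\Sigma)-|N(\Sigma)|-1$. The $F_i$ with $i\notin N(\Sigma)$ vanish on $\bP_\Sigma$.

Suppose that \eqref{eq:admissible} fails for $\Sigma$ and $J$. For any member $X$ we have $\dim(X\cap\bP_\Sigma)\geq\delta\geq0$. On $\bP_\Sigma$, the rows of the Jacobian matrix indexed by $J$ vanish outside $v(\Sigma_J)$ columns. If $v(\Sigma_J)<|J|$, they are dependent everywhere. Otherwise, since the entries are forms of positive degree, they are dependent on a closed subset of codimension at most $v(\Sigma_J)-|J|+1\leq\delta$. This subset meets $X$, so the Jacobian does not have rank $c$ everywhere on $X$.

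Conversely, assume admissibility. Let $\bP_\Sigma^\circ\subset\bP_\Sigma$ be the open set of points with a nonzero coordinate of each weight in $\Sigma$. For $i\in N(\Sigma)$, the system $S_{d_i}^{w_i}$ has no base point on $\bP_\Sigma^\circ$. By Bertini's theorem, general $F_i$ with $i\in N(\Sigma)$ meet transversally there, in a variety $Y$ which is empty or of dimension $\delta$. A relation $\sum\lambda_i\,dF_i(x)=0$ at $x\in Y$ is therefore supported on some $J$ disjoint from $N(\Sigma)$.

The pairs $(x,[\lambda])$ with support $J$ depend on $\delta+|J|-1$ parameters. If $a_j\in w_i-(d_i-1)\Sigma$ with $i\in J$, then $a_j\notin\Sigma$, and $S_{d_i}^{w_i}$ contains a monomial whose differential at $x$ is a nonzero multiple of $dx_j$. So each pair imposes at least $v(\Sigma_J)\geq\delta+|J|$ linear conditions on $(F_i)_{i\in J}$. For general equations there is thus no relation.
\end{proof}

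\subsection{A criterion for descent}

\begin{prop}\label{prop:descent}
Fix a type. Assume that, for every prime $p$ with $\cd_p(k)\geq2$, we have $p\nmid\nu$ and there is no admissible balanced weighting modulo $p$. Then every smooth complete intersection $X$ of this type is projectively equivalent to one with equations over $k_X$.
\end{prop}

\begin{proof}
Cohomological dimension does not increase in finite extensions, so we may assume $k=k_X$. Let $\alpha\in\rH^2(E,K^\times)$ be the class of $\widetilde E$. The group $\widetilde E$ acts on the lines $\det V$ and $\det W_d$, where a scalar $t$ acts by $t^n$ and $t^{dm_d}$ respectively. Hence $\nu\alpha=0$.

\emph{Step 1: reduction to one prime.} Among the closed subgroups $E'\subset E$ mapping onto $\Gamma$, choose one for which $H=E'\cap\Aut(X)$ has the least order. Let $P$ be a Sylow $p$-subgroup of $H$. By the Frattini argument, the normalizer of $P$ in $E'$ maps onto $\Gamma$. By minimality it contains $H$. So $H$ is the product of its Sylow subgroups, and $E'$ is the fiber product over $\Gamma$ of the groups
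\[
E_p=E'/(\text{prime-to-}p\text{ part of }H).
\]
It suffices to split each extension $1\to P\to E_p\to\Gamma\to1$. If $\cd_p(k)\leq1$, every extension of $\Gamma$ by a finite $p$-group splits \cite[I.3.4]{Ser97}.

Assume that $\cd_p(k)\geq2$. Let $Q$ be a Sylow pro-$p$ subgroup of $E'$. It is an extension by $P$ of a Sylow subgroup $\Gamma_p\subset\Gamma$, and it maps isomorphically onto the preimage of $\Gamma_p$ in $E_p$. We will show that $P$ is abelian and that $Q\to\Gamma_p$ splits. This is enough, because the restriction $\rH^2(\Gamma,P)\to\rH^2(\Gamma_p,P)$ is injective.

\emph{Step 2: cocycles separate the elements of $P$.} Since $p\nmid\nu$, the class $\alpha$ vanishes on $Q$. So $Q$ lifts to $\widetilde E$, and acts semilinearly on $V$ and on each $W_d$.

A continuous cocycle $Q\to K^\times$ restricts to a character of $P$ whose kernel is normal in $Q$. Suppose that the intersection of all these kernels is nontrivial. Then it contains an element $g$ of order $p$ which is central in $Q$. As $\Gamma_p$ fixes $\zeta$, each eigenspace of $g$ in $V$ or $W_d$ is stable under $Q$. The determinant of a $\zeta^\chi$-eigenspace of dimension $s$ gives a cocycle with value $\zeta^{\chi s}$ at $g$. Hence $p\mid s$ whenever $\chi\neq0$.

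Choose coordinates and minimal generators of $I$ which are eigenvectors of $g$. They exhibit $X$ as a member of a balanced weighting. By Lemma~\ref{lem:smooth} this weighting is admissible, contrary to the hypothesis.

\emph{Step 3: the splitting.} By Step 2, there are a split torus $T$ and a cocycle $z:Q\to T(K)$ which is injective on $P$. In particular $P$ is abelian. The quotient $T/z(P)$ is again a split torus, so the induced cocycle $\Gamma_p\to(T/z(P))(K)$ is a coboundary by Hilbert's Theorem~90. After changing $z$ by a coboundary, we may assume that $z(Q)=z(P)$. The closed subgroup $z^{-1}(1)\subset Q$ then maps bijectively onto $\Gamma_p$.

Thus \eqref{eq:extension} splits. The resulting model lies in a Brauer--Severi variety whose class is, up to sign, the pullback of $\alpha$. This class is killed by $\nu$, and $\cd_p(k)\leq1$ for all $p\mid\nu$. Hence it is zero.
\end{proof}

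\section{Curves: the bad primes}\label{sec:curves}

In this section $c=n-2$. We fix a prime $p$ and write $r=r_p$.

\begin{lemm}\label{lem:curves}
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $p$ is not bad, then $p\nmid\nu$ and there is no admissible balanced weighting modulo $p$.
\item If $r=p-1$, then every admissible balanced weighting has a weight $\chi\neq0$ with $|N(\{\chi\})|=v_\chi-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $p\mid\nu$, then $p$ divides $n$ and all $m_d$ with $p\nmid d$. So $r\equiv-2\pmod p$, and $p$ is bad by (i) or (ii).

Take an admissible balanced weighting, and suppose that $r\leq p-1$. The $r$ equations of degree divisible by $p$ must have weight $0$. Thus $|N(\{\chi\})|=c_\chi+r$, where
\[
c_\chi=\#\{i: p\nmid d_i,\ w_i=d_i\chi\}.
\]
Put $u_\chi=v_\chi-c_\chi$. Then $\sum u_\chi=r+2$, and $p\mid u_\chi$ for $\chi\neq0$. A smooth member is an irreducible curve lying in no hyperplane, so its intersection with $\bP_{\{\chi\}}$ is finite. This gives
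\begin{equation}\label{eq:u}
u_\chi\leq r+1\qquad\text{for all }\chi\in\bF_p.
\end{equation}
Applying this to $\chi=0$, we see that $u_\chi>0$ for some $\chi\neq0$. Then $p\leq u_\chi\leq r+1$, so $r=p-1$ and $u_\chi=p$. This proves (2). It also excludes $r\leq p-2$, which completes the proof of (1).
\end{proof}

For $t\in\bF_p$, put $M_t=\#\{i:1-d_i\equiv t\pmod p\}$. Let $\Theta=\{t\neq0:M_t>0\}$.

\begin{prop}\label{prop:distinct}
Suppose that $p$ is odd, that $r=p-1$, and that the degrees prime to $p$ are distinct. Then $p$ is bad if and only if $\Theta$ is a subgroup of $\bF_p^\times$ and $M_t=p$ for all $t\in\Theta\smallsetminus\{1\}$, except for at most one $t$ with $M_t=p-1$.
\end{prop}

\begin{proof}
Take an admissible balanced weighting. Every $m_d$ is less than $p$, so all equations have weight $0$. By \eqref{eq:u}, we have $v_\chi=p$ on a nonempty set $\Sigma_0\subset\bF_p^\times$, and $v_\chi=0$ on the rest of $\bF_p^\times$. Let $\chi\in\Sigma_0$ and $t\neq1$. Inequality \eqref{eq:admissible}, with $\Sigma=\{\chi\}$ and $J=\{i:1-d_i\equiv t\}$, reads $v_{t\chi}\geq M_t$. Hence $v_0\geq M_0$, the set $\Theta$ lies in the stabilizer of $\Sigma_0$ in $\bF_p^\times$, and $M_t\leq p$ on $\Theta$. Since $n=c+2$,
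\[
p(|\Sigma_0|-1)-1\ \leq\sum_{t\in\Theta\smallsetminus\{1\}}M_t\ \leq\ p(|\Theta|-1).
\]
The stabilizer has at most $|\Sigma_0|$ elements. So it equals $\Theta$, and the $M_t$ are as stated.

Conversely, give weight $0$ to all equations. Put $v_\chi=p$ for $\chi\in\Theta$, and $v_0=n-p|\Theta|\geq M_0$. This weighting is balanced, and we check that it is admissible. If $0\in\Sigma$, then $N(\Sigma)$ contains every index. If $\Sigma=\{\chi\}\subset\Theta$, then \eqref{eq:admissible} follows from $v_{t\chi}\geq M_t$.

Finally let $\Sigma\subset\Theta$ have at least two elements. Then $N(\Sigma)$ contains all $i$ with $d_i\geq p$. The other degrees give distinct elements $1-d_i\in\Theta\smallsetminus\{1\}$. If $\Sigma=\Theta$, the identity $(d_i-1)\cdot1+(1-d_i)=0$ puts these indices in $N(\Sigma)$ as well. If $\Sigma\neq\Theta$, then
\[
|N(\Sigma)|\geq c-|\Theta|+1\geq p|\Theta|-|\Theta|-1\geq p(|\Theta|-1)\geq v(\Sigma),
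\]
and there is nothing to check.
\end{proof}

\section{Obstructions from Heisenberg groups}

Besides balanced weightings, we need one more kind. Suppose that $p\mid\nu$ and that all degrees are odd. In the \emph{uniform} weighting, each element of $\bF_p$ is the weight of $n/p$ variables, and of $m_d/p$ equations of degree $d$ for each $d$ prime to $p$. The equations of degree divisible by $p$ have weight $0$.

\begin{prop}\label{prop:obstruction}
Assume that $\cd_p(k)\geq2$. Take an admissible weighting modulo $p$ which is balanced or uniform. Suppose that one of the following holds for its general member $X$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The group $G$ is its own centralizer in $\Aut(X)$.
\item The weighting is balanced and $p\nmid\nu$. Moreover, for some $\chi\neq0$ with $v_\chi>0$, every $p$-subgroup of $\Aut(X)$ containing $G$ preserves $V_\chi$ and acts on it by scalars.
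\end{enumerate}
Then some smooth member is not defined over its field of moduli.
\end{prop}

\begin{proof}
It is enough to find an example after a finite extension of $k$. A Sylow pro-$p$ subgroup of $\Gal(K/k)$ has nonzero $\rH^2$ with coefficients in $\bF_p$ \cite[I.3.3, I.4.1]{Ser97}. So we may assume that $\zeta\in k$ and $\rH^2(\Gamma,\bF_p)\neq0$, where $\Gamma=\Gal(K/k)$. By the Merkurjev--Suslin theorem \cite{MS82}, this group is generated by cup products. Choose
\[
\varphi=(\varphi_1,\varphi_2):\Gamma\to\bF_p^2\quad\text{with}\quad\varphi_1\cup\varphi_2\neq0.
\]
Let $\cH$ be the group of unipotent upper triangular $3\times3$ matrices over $\bF_p$. It is a central extension of $\bF_p^2$ by $\bF_p$, whose pullback along $\varphi$ has class $\varphi_1\cup\varphi_2$.

\emph{Step 1: an action of $\cH$ on the family.} We construct an embedding $\cH\subset\PGL_n(k)$ with center $G$, and a representation $U$ of $\cH/G$, defined over $k$, which parametrizes the members equivariantly. A change of coordinates over $K$ is allowed.

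Suppose that the weighting is balanced. For each $\chi\neq0$, the group $\cH$ has a $p$-dimensional representation over $k$ on which a fixed generator $g$ of the center acts by $\zeta^\chi$. Taking sums of these and of trivial representations, we let $\cH$ act on $V$, and on spaces $W'_d$ of dimension $m_d$, so that $g$ has the prescribed weights.

Suppose that the weighting is uniform. We first embed $\cH$ in $\PGL(R)$, where $\dim R=p$.
\begin{itemize}
\item For odd $p$, take a basis $(y_\chi)_{\chi\in\bF_p}$ of $R$ and the generators $y_\chi\mapsto y_{\chi+1}$ and $y_\chi\mapsto\zeta^{\chi^2}y_\chi$. The center is generated by $g:y_\chi\mapsto\zeta^\chi y_\chi$. Let $R_d$ be the span of the $y_\chi^d$.
\item For $p=2$, take the generators $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$. Over $K$, the central involution lifts to a matrix $g$ with eigenvalues $\pm1$. For odd $d$, let $R_d=R\otimes(\det R)^{(d-1)/2}$.
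\end{itemize}
The preimage of $\cH$ in $\GL(R)$ acts on $V=R^{\oplus n/p}$ and on the spaces
\[
W'_d=R_d^{\oplus m_d/p}\quad(p\nmid d),\qquad W'_d=\bigl((\det R)^{d/p}\bigr)^{\oplus m_d}\quad(p\mid d).
\]
A scalar $t$ acts on $W'_d$ by $t^d$, and $g$ has the prescribed weights.

In both cases, let $U$ be the space of tuples of $g$-equivariant linear maps $W'_d\to S_d$. For $u\in U$, let $X_u$ be defined by their images.

\emph{Step 2: twisting.} The vectors $u$ with $\varphi(\sigma)\sigma(u)=u$ for all $\sigma\in\Gamma$ form a $k$-structure on $U$, so they are Zariski dense. Choose one for which $X=X_u$ is smooth and satisfies (a) or (b). If $\gamma\in\cH$ lies over $\varphi(\sigma)$, then the semilinear map $\gamma\sigma$ preserves $X$. Hence $k_X=k$. These maps form a closed subgroup $E_\varphi\subset E$, which is an extension of $\Gamma$ by $G$ with class $\varphi_1\cup\varphi_2$.

\emph{Step 3: there is no model.} Suppose that \eqref{eq:extension} splits. Let $\Gamma_p\subset\Gamma$ be a Sylow subgroup, and let $Q_0$ be its preimage in $E_\varphi$. Choose a Sylow pro-$p$ subgroup $Q\supset Q_0$ of the preimage of $\Gamma_p$ in $E$. Put $P=Q\cap\Aut(X)$, so that $Q=PQ_0$. The image of $\Gamma_p$ under a splitting can be conjugated into $Q$. Thus $Q\to\Gamma_p$ splits.

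We claim that there is a $Q$-equivariant character $\theta:P\to K^\times$ which is nontrivial on $G$. In case (a), the normalizer of $G$ in the $p$-group $P$ centralizes $G$, so it equals $G$. Hence $P=G$, and the claim is clear. In case (b), write $\nu=bn+\sum b_d\,dm_d$ with integers $b,b_d$. If $h\in\GL(V)$ lifts an element of $P$ and acts on $V_\chi$ by the scalar $t(h)$, set
\[
\theta(h)=t(h)^\nu\det(h|V)^{-b}\prod_d\det(h|W_d)^{-b_d}.
\]
This does not depend on the lift. It is equivariant because $P$ and $Q_0$ preserve $V_\chi$. Since the weighting is balanced, $\theta(g)=\zeta^{\chi\nu}\neq1$.

Now $Q/\ker\theta$ is a split extension of $\Gamma_p$ by $\theta(P)\subset K^\times$, and its class is the image of the class of $Q_0$. So $\varphi_1\cup\varphi_2$ dies under
\[
\rH^2(\Gamma,G)\to\rH^2(\Gamma_p,G)\xrightarrow{\ \theta\ }\rH^2(\Gamma_p,K^\times).
\]
The first map is injective because $\Gamma_p$ is a Sylow subgroup, and the second by Hilbert's Theorem~90. This is a contradiction.
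\end{proof}

\section{Stabilizers of general linear systems}

We now collect the tools for checking conditions (a) and (b). Stabilizers of forms are understood up to scalars.

\begin{lemm}\label{lem:grass}
Let an algebraic group $Z$ act on a projective space $\bP(A)$. Suppose that a subgroup $G$ acts trivially and is the stabilizer of a general point. If $1\leq b\leq\dim\bP(A)-\dim Z$, then a general $b$-dimensional subspace of $A$ has stabilizer $G$.
\end{lemm}

\begin{proof}
We may assume $b\geq2$. Let $F\in\bP(A)$ be general. Projection from $F$ maps the rest of its orbit to a set of dimension at most $\dim Z$, in a projective space of dimension $\dim\bP(A)-1$. A general $\bP^{b-2}$ misses this set. So a general $\bP^{b-1}$ through $F$ contains no other point of the orbit, and its stabilizer fixes $F$.
\end{proof}

\begin{lemm}\label{lem:finite}
Let $\Lambda$ be a finite group of projective automorphisms of an integral projective variety $Y$. Let $A$ be a subspace of a graded piece of the coordinate ring of $Y$, and let $0<b<\dim A$. Then the stabilizer in $\Lambda$ of a general $b$-dimensional subspace of $A$ fixes all ratios of nonzero elements of $A$.
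\end{lemm}

\begin{proof}
Being preserved by a given element is a closed condition on the subspace. An element which preserves all $b$-dimensional subspaces of $A$ preserves all lines in $A$.
\end{proof}

In the next two lemmas, $g\in\GL(V)$ is a nonscalar element of prime order, and $G$ is the group it generates in $\PGL(V)$.

\begin{lemm}\label{lem:slice}
Let $L_0\subset S_d^0$ be a $b$-dimensional subspace defining a smooth complete intersection $Y_0$ of codimension $b\leq n-2$, not a quadric hypersurface. Let $T$ be the cokernel of $\mathfrak{gl}(V)\to\Hom(L_0,S_d/L_0)$. Suppose that every element of $\Aut(Y_0)$ acting trivially on $T^G$ lies in $G$. Then a general $b$-dimensional subspace of $S_d^0$ has stabilizer $G$ in $\PGL(V)$.
\end{lemm}

\begin{proof}
By the Lefschetz principle we may take $K=\bC$. The action on smooth complete intersections is proper, so the order of the stabilizer is upper semicontinuous. It therefore suffices to find one subspace of $S_d^0$ near $L_0$ with stabilizer $G$.

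Properness also gives an analytic slice at $L_0$. It is $\Aut(Y_0)$-equivariantly isomorphic to a neighborhood of $0$ in $T$, and the stabilizers of its points lie in $\Aut(Y_0)$. A general small vector of $T^G$ has stabilizer $G$. The corresponding subspace is $g$-stable and close to $L_0$, so it lies in $S_d^0$.
\end{proof}

\begin{lemm}\label{lem:fermat}
Let $n\geq4$ and let $g$ be a permutation matrix of prime order. Assume either that $d\geq4$, or that $d=3$, $n\geq5$ and $g$ has at least two nontrivial cycles. Then a general form in $S_d^0$ has stabilizer $G$.
\end{lemm}

\begin{proof}
We apply Lemma~\ref{lem:slice} to $F=\sum x_j^d$. A linear map $h$ fixing $F$ preserves its Hessian up to a scalar, so $h(x_j)=t_jx_{\pi(j)}$ for a permutation $\pi$. The space $T$ has as a basis the monomials of degree $d$ with all exponents at most $d-2$.

Suppose that $h$ acts trivially on $T^G$. For distinct $i,j,l$, it fixes the sum of the $G$-translates of $x_i^{d-2}x_jx_l$, and so maps this monomial to one of its translates. If $\pi=1$, we get $t_i^{d-2}t_jt_l=1$ for all such triples, and $h$ is scalar since $n\geq4$. It remains to show that $\pi\in G$.

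Let $d\geq4$, and choose an index $i$ moved by $g$. Then $\pi(i)\in Gi$, so after multiplying $h$ by a power of $g$ we have $\pi(i)=i$. Now $\pi$ preserves every pair among the other $n-1\geq3$ indices. Hence $\pi=1$.

Let $d=3$, so that $\pi$ maps every triple of indices to a translate. For each $G$-orbit $O$, the function $1_O-1_O\circ\pi$ has sum zero on every triple, and hence vanishes. So $\pi$ preserves every orbit. Let $O$ and $O'$ be distinct nontrivial orbits. Each has at least three indices in its complement. We may assume that $\pi$ fixes some $i\in O$. Then $\pi$ preserves every pair outside $O$, so it is the identity outside $O$. In particular it fixes an index of $O'$, and by the same argument it is the identity outside $O'$.
\end{proof}

\begin{lemm}\label{lem:ideal}
Let $p$ be an odd prime dividing $v$, and let $2\leq s<2v$. The ideal generated by $s$ general forms of given degrees at least $3$ in $v$ variables is preserved by no element of order $p$ in $\PGL_v$.
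\end{lemm}

\begin{proof}
Let $d$ be the lowest degree, and $b$ the number of forms of that degree. If $(v,d)\neq(3,3)$, a general form of degree $d$ has trivial stabilizer \cite{MM64,Poo05}. As $v=3$ or $v\geq5$, we also have $\binom{v+d-1}{d}-v^2\geq2v-1\geq b$. So Lemma~\ref{lem:grass} applies.

Let $v=d=p=3$. If $b=1$, the cubic has finite stabilizer. In the next degree $e$, the ideal cuts out a general subspace of dimension at most $4$ in the $3e$-dimensional space of forms on this cubic. We conclude by Lemma~\ref{lem:finite}.

If $2\leq b\leq5$, the Grassmannian of $b$-dimensional spaces of cubics has dimension at least $16$. The elements of order $3$ form finitely many conjugacy classes, each of dimension at most $6$. Their eigenspaces on cubics have dimensions $(5,3,2)$ or $(4,3,3)$, so their fixed loci in the Grassmannian have dimension at most $9$. Since $6+9<16$, these loci miss the general point.
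\end{proof}

\section{The counterexamples}

Throughout, $Z$ is the centralizer of $G$ in $\PGL(V)$. For each $d$ it permutes the spaces $S_d^w$. An element of $Z$ which preserves a nonzero subspace of $S_d^0$ therefore preserves $S_d^0$.

\subsection{Dimension at least two, or an even degree}

\begin{prop}\label{prop:involution}
Suppose that the degrees are not $(2,2)$, and that either the dimension is at least two or some degree is even. Then there is an admissible balanced weighting modulo $2$ satisfying condition {\rm(a)} of Proposition~\ref{prop:obstruction}.
\end{prop}

\begin{proof}
Put $l=n-2\geq c$. Take variables $x_1,\dots,x_l$ of weight $0$ and $y_1,y_2$ of weight $1$, and give all equations weight $0$. This weighting is balanced. For admissibility only $\Sigma=\{1\}$ matters, and there $|N(\Sigma)|=r_2$ and $v(\Sigma_J)=l$. If $r_2\geq2$ there is no condition. If $r_2=1$ we need $l\geq|J|$, which is clear. If $r_2=0$ we need $l-c\geq1$, which says that the dimension is at least two.

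Let $X$ be a general member, and let $h\in Z\cap\Aut(X)$. We show that $h\in G$, using the equations of lowest degree.

\emph{Case 1: $d_1\geq3$ and $(n,d_1)\neq(4,3)$.} Let $A=S_{d_1}^0$. The map $g$ is conjugate to a product of two disjoint transpositions, so Lemma~\ref{lem:fermat} applies to $A$. Since $\dim A\geq\dim S_3^0$,
\[
\dim\bP(A)-\dim Z\ \geq\ \binom{l+2}{3}+3l-l^2-4\ =\ \binom l3+3l-4\ \geq\ l.
\]
As $h$ preserves the general subspace $I_{d_1}\subset A$, Lemma~\ref{lem:grass} gives $h\in G$.

\emph{Case 2: $(n,d_1)=(4,3)$, or $d_1=d_2=2<d_3$.} In the first situation $d_2$ is even. So the equations of lowest degree define a cubic surface or an intersection of two quadrics $Y\neq X$. It is smooth by the computation above, and hence $\Aut(Y)$ is finite.

Let $e$ be the next degree, and let $A$ be the image of $S_e^0$ in the coordinate ring of $Y$. The equations of degree $e$ span a general subspace of $A$, which is proper since $x_1^e\notin I$. By Lemma~\ref{lem:finite}, $h$ fixes the functions $x_j/x_1$ and $y_iy_j/x_1^2$ on $Y$. So $h$ maps a general point of $Y$ into its $G$-orbit. Since $Y$ is irreducible and lies in no hyperplane, $h\in G$.

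\emph{Case 3: $m_2\geq3$.} Put $b=m_2$, and call the variables $z_1,\dots,z_n$. Choose general linear forms $\lambda_1,\dots,\lambda_n$ on $K^b$. We apply Lemma~\ref{lem:slice} to
\[
L_0=\Bigl\{\sum\lambda_j(t)z_j^2: t\in K^b\Bigr\}.
\]
The singular quadrics in $L_0$ form the hyperplanes $\lambda_j=0$, and the general quadric of the $j$-th hyperplane has its vertex at the $j$-th coordinate point. An automorphism of $Y_0$ is therefore monomial, and induces a projective transformation permuting the points $[\lambda_j]\in\bP^{b-1}$.

The permutations of $n$ general points which are induced by projective transformations form a normal subgroup of the symmetric group. Since $n\geq b+2\geq5$, this subgroup is trivial or contains a $3$-cycle. A $3$-cycle fixes at least $b-1$ of the points. Projecting from $b-2$ of those would give a symmetry of order $3$ of four general points on a line, which is impossible. So the subgroup is trivial, and $\Aut(Y_0)$ acts on $L_0$ by scalars. It thus consists of the sign changes $(\epsilon_1,\dots,\epsilon_n)$.

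For $i\neq j$, the character $\epsilon_i\epsilon_j$ occurs $b$ times in $\Hom(L_0,S_2/L_0)$ and twice in $\mathfrak{gl}(V)$, so it occurs in $T$. If $z_i$ and $z_j$ have the same weight, it occurs in $T^G$. A sign change acting trivially on $T^G$ therefore lies in $G$. By Lemma~\ref{lem:slice}, the stabilizer of $I_2$ is $G$.

\emph{Case 4: $d_1=2<d_2$.} Put $e=d_2$, and write $F_1=q(x)+y_1y_2$ with $q$ nondegenerate. Let $A$ be the image of $S_e^0$ in $S/(F_1)$. Let $Z'\subset Z$ be the subgroup preserving $F_1$ and $A$. It contains $h$, and has dimension $\binom l2+1$. An element of $A$ has a unique expression
\[
F=f(x)+y_1^2f_1(x)+y_2^2f_2(x)+\cdots,
\]
where the omitted terms involve higher even powers of $y_1$ alone or of $y_2$ alone. Hence $\dim A\geq\binom{l+2}3+2l$, and $\dim\bP(A)-\dim Z'\geq l$. By Lemma~\ref{lem:grass}, it suffices to show that a general $F$ has stabilizer $G$ in $Z'$.

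Take an element of this stabilizer which preserves $V_0$ and $V_1$. Its restriction to $V_0$ stabilizes $f$ and $q$. The pair $(f,q)$ is general, and $f$ has finite stabilizer in $\PGL(V_0)$. By Lemma~\ref{lem:finite} the restriction is scalar, and we normalize it to be the identity. The restriction to $V_1$ then fixes $y_1y_2$ and $y_1^2f_1+y_2^2f_2$. Since $f_1$ and $f_2$ are linearly independent, it is $\pm1$.

An element of $Z'$ can exchange $V_0$ and $V_1$ only if $n=4$ and $e$ is even. In that case take $q=x_1x_2$, so that the element is monomial. The monomials $x_1^e$, $x_2^e$, $x_1^{e-1}x_2$ and their three images are linearly independent in $A$. Every eigenspace of the element in $A$ thus has codimension at least $3$. As $\dim Z'=2$, a general $F$ lies in none of these eigenspaces.
\end{proof}

\subsection{Curves with odd degrees}

Here $c=n-2$ and all degrees are odd. We write $r=r_p$.

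\begin{prop}\label{prop:uniform}
If $p\mid\nu$, the uniform weighting modulo $p$ is admissible and satisfies condition {\rm(a)} of Proposition~\ref{prop:obstruction}.
\end{prop}

\begin{proof}
Put $v=n/p$ and $b=(c-r)/p$, so that $p(v-b)=r+2$ and $v>b$. If $|\Sigma|=s$, then $|N(\Sigma)|\geq r+sb$, and hence
\[
v(\Sigma)-|N(\Sigma)|\leq2-(p-s)(v-b).
\]
So we need only consider $s\geq p-1$. If moreover $s\geq2$, then $\Sigma+\Sigma=\bF_p$, and $N(\Sigma)$ contains every index. Otherwise $p=2$ and $s=1$. Then the right side of \eqref{eq:admissible} is at most $0$, and the left side is at least $v-b$. The weighting is therefore admissible.

Let $X$ be a general member and $h\in Z\cap\Aut(X)$. Put $d=d_1$ and $A=S_d^0$. The map $g$ is conjugate to a permutation matrix with $v$ cycles of length $p$. Thus $\dim A\geq(\dim S_d)/p$. As $\dim Z=pv^2-1$, we get
\[
\mu:=\dim\bP(A)-\dim Z\ \geq\ \frac{\dim S_d-n^2}{p}\ \geq\ \frac1p\binom n3 .
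\]

Suppose that $p\mid d$, so that $I_d$ is a general subspace of $A$ of dimension at most $n-2$. If $p=3$, then $n\geq6$ and $\mu\geq\frac13\binom n3\geq n-2$. If $p\geq5$, then $d\geq5$ and $\mu\geq\frac1n\bigl(\binom{n+4}5-n^2\bigr)\geq n-2$. Lemmas~\ref{lem:fermat} and~\ref{lem:grass} give $h\in G$.

Suppose that $p\nmid d$. Then $I_d=\bigoplus_wL_w$, where the $L_w\subset S_d^w$ are independently chosen general subspaces of dimension $m_d/p<v$. In particular $v\geq2$. We also have $\mu\geq v(n-1)(n-2)/6\geq v$. All the $S_d^w$ have the same dimension, so each $L_w$ varies in a Grassmannian of dimension at least $\dim\bP(A)>\dim Z$. For $w\neq0$, the space $L_w$ is therefore not in the $Z$-orbit of $L_0$. Since $h$ permutes the $L_w$, it preserves $L_0$. Lemmas~\ref{lem:fermat} and~\ref{lem:grass} again give $h\in G$, unless $(n,d)=(4,3)$.

In that last case $p=2$. The space $L_0$ defines a smooth cubic surface, so its stabilizer is finite. As $h$ also preserves $L_1$, Lemma~\ref{lem:finite} with $Y=\bP^3$ shows that $h$ fixes all ratios of elements of $S_3^1$. In the coordinates of Proposition~\ref{prop:involution}, these include $x_2/x_1$ and $y_iy_j/x_1^2$. Hence $h\in G$.
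\end{proof}

\begin{prop}\label{prop:odd}
If $p$ is bad and $p\nmid\nu$, there is an admissible balanced weighting modulo $p$ satisfying condition {\rm(b)} of Proposition~\ref{prop:obstruction}.
\end{prop}

\begin{proof}
Case (ii) in the definition of a bad prime would give $p\mid\nu$. So $r\geq p-1$, and $p$ is odd because $r_2=0$. We choose a weighting and a weight $\chi\neq0$ as follows.
\begin{itemize}
\item If $r=p-1$, take any admissible balanced weighting, and $\chi$ as in Lemma~\ref{lem:curves}(2).
\item If $r\geq p$, let $v$ be the multiple of $p$ with $v\leq r<v+p$. Give weight $\chi=1$ to $v$ variables, and weight $0$ to the other variables and to all equations. This is balanced. It is admissible because $|N(\{1\})|=r\geq v$, and $N(\Sigma)$ contains every index if $0\in\Sigma$.
\end{itemize}
In both cases $s=|N(\{\chi\})|$ satisfies $2\leq s<2v_\chi$.

Let $X$ be a general member, let $P\supset G$ be a $p$-subgroup of $\Aut(X)$, and let $C=P\cap Z$. Lifts of elements of $C$ commute with $g$ in $\GL(V)$. Indeed, otherwise $g$ and some $\zeta^ag$ with $a\neq0$ would have the same eigenvalues on $V$ and on each $W_d$, which forces $p\mid\nu$. So $C$ preserves $V_\chi$, the space $\bP_{\{\chi\}}$, and the restriction of $I$ to that space. This restriction is generated by $s$ general forms. By Lemma~\ref{lem:ideal}, $C$ acts on $V_\chi$ by scalars.

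It remains to prove that $P=C$. If not, choose $y\in P\smallsetminus C$ normalizing $C$.

Let $r=p-1$. Then $s=v_\chi-1$, so $X$ meets $\bP_{\{\chi\}}$. Thus $C$ fixes a point of the smooth curve $X$, and is cyclic. It follows that $y$ normalizes $G$. Having $p$-power order, $y$ centralizes $G$, a contradiction.

Let $r\geq p$. Conjugating $g\in\GL(V)$ by powers of $y$ gives at least $p\geq3$ distinct elements. Choose three of them, $g_1,g_2,g_3$, and let $V^{(j)}$ be the $\zeta$-eigenspace of $g_j$. The images of the $g_j$ lie in $C$. Because $y$ normalizes $C$, every lift of an element of $C$ commutes with $g_j$ and is scalar on $V^{(j)}$. For $i\neq j$, the scalar by which $g_i$ acts on $V^{(j)}$ must be $1$. Otherwise the commuting maps $g_i$ and $g_j$, whose only eigenvalues are $1$ and $\zeta$, would have the same $\zeta$-eigenspace and would be equal.

So $\gamma=g_1g_2g_3$ acts by $\zeta$ on a subspace of $V$ of dimension $3v$, and trivially on a complement. Like $g$, each $g_j$ acts trivially on all $W_d$. Hence $I$ has $\gamma$-invariant minimal generators. Those of degree prime to $p$ vanish on the $\bP^{3v-1}$ defined by the $\gamma$-invariant linear forms. Therefore
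\[
1=\dim X\geq3v-1-r\geq v\geq3,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degrees $(2,2)$ are covered by Proposition~\ref{prop:quadrics}, so we exclude them. Part (1) then follows from Propositions~\ref{prop:involution} and~\ref{prop:obstruction}.

Consider a type of dimension one. If $\cd_p(k)\leq1$ for every bad prime $p$, then Lemma~\ref{lem:curves}(1) and Proposition~\ref{prop:descent} give equations over the field of moduli. Suppose instead that some bad prime $p$ has $\cd_p(k)\geq2$. If some degree is even, take the weighting modulo $2$ of Proposition~\ref{prop:involution}. If all degrees are odd, take the weighting modulo $p$ of Proposition~\ref{prop:uniform} or Proposition~\ref{prop:odd}. In each case Proposition~\ref{prop:obstruction} gives a curve which is not defined over its field of moduli.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
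The weighting of Proposition~\ref{prop:involution} shows that $2$ is bad when $r_2=1$. So $2$ is bad if and only if some degree is even or all $m_d$ are even. This gives (3).

In $\bP^3$, the only other prime which can be bad is $3$. By Proposition~\ref{prop:distinct}, it is bad exactly when $r_3=2$. In $\bP^4$, some $m_d$ is always odd, and $5$ is bad exactly when $r_5=3$. By Proposition~\ref{prop:distinct} again, $3$ is bad exactly when $r_3=3$, or $r_3=2$ and the remaining degree is congruent to $1$ modulo $3$. This gives (1) and (2).
\end{proof}

\begin{thebibliography}{BVY26}

\bibitem[AQ12]{AQ12} M. Artebani and S. Quispe, \emph{Fields of moduli and fields of definition of odd signature curves}, Arch. Math. 99 (2012).

\bibitem[Ben13]{Ben13} O. Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. Lond. Math. Soc. 87 (2013).

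\bibitem[Bre23]{Bre23} G. Bresciani, \emph{The field of moduli of plane curves}, arXiv:2303.01454.

\bibitem[Bre24]{Bre24} G. Bresciani, \emph{The field of moduli of varieties with a structure}, Boll. Unione Mat. Ital. (2024).

\bibitem[BV24]{BV24} G. Bresciani and A. Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, Compos. Math. 160 (2024).

\bibitem[BVY26]{BVY26} G. Bresciani, A. Vistoli and T. Yang, \emph{Neutral representations of finite diagonalizable group schemes and fields of moduli}, arXiv:2603.21702.

\bibitem[DE99]{DE99} P. D\`ebes and M. Emsalem, \emph{On fields of moduli of curves}, J. Algebra 211 (1999).

\bibitem[Ear71]{Ear71} C. J. Earle, \emph{On the moduli of closed Riemann surfaces with symmetries}, in Advances in the Theory of Riemann Surfaces, Ann. of Math. Stud. 66, 1971.

\bibitem[Hid09]{Hid09} R. A. Hidalgo, \emph{Non-hyperelliptic Riemann surfaces with real field of moduli but not definable over the reals}, Arch. Math. 93 (2009).

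\bibitem[Hug05]{Hug05} B. Huggins, \emph{Fields of moduli and fields of definition of curves}, Ph.D. thesis, Berkeley, 2005, arXiv:math/0610247.

\bibitem[IF00]{IF00} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in Explicit Birational Geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[Mar13]{Mar13} A. Marinatto, \emph{The field of definition of point sets in $\bP^1$}, J. Algebra 381 (2013).

\bibitem[Mat58]{Mat58} T. Matsusaka, \emph{Polarized varieties, fields of moduli and generalized Kummer varieties of polarized abelian varieties}, Amer. J. Math. 80 (1958).

\bibitem[MM64]{MM64} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1964).

\bibitem[MS82]{MS82} A. S. Merkurjev and A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

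\bibitem[Poo05]{Poo05} B. Poonen, \emph{Varieties without extra automorphisms III: hypersurfaces}, Finite Fields Appl. 11 (2005).

\bibitem[PST17]{PST17} M. Pizzato, T. Sano and L. Tasin, \emph{Effective nonvanishing for Fano weighted complete intersections}, Algebra Number Theory 11 (2017).

\bibitem[RC12]{RC12} S. Reyes-Carocca, \emph{Field of moduli of generalized Fermat curves}, Q. J. Math. 63 (2012), arXiv:1609.04898.

\bibitem[Rei72]{Rei72} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[Shi72]{Shi72} G. Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. 45 (1972).

\bibitem[Spr66]{Spr66} T. A. Springer, \emph{Nonabelian $H^2$ in Galois cohomology}, in Algebraic Groups and Discontinuous Subgroups, Proc. Sympos. Pure Math. 9, 1966.

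\bibitem[Wei56]{Wei56} A. Weil, \emph{The field of definition of a variety}, Amer. J. Math. 78 (1956).

\bibitem[Yan26]{Yan26} T. Yang, \emph{Fields of moduli of smooth del Pezzo surfaces}, arXiv:2607.16519.

\end{thebibliography}
\end{document}
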